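\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,enumerate,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}

\title{Spanning Trees in Graphs of High Minimum Degree with a Universal Vertex:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reed and Stein showed that for large $m$, every $m$-edge tree embeds in every $(m+1)$-vertex graph having minimum degree at least $\lfloor\frac{2m}{3}\rfloor$ and a vertex adjacent to all others. We give a short, self-contained proof. It rests on a greedy procedure, and needs no regularity lemma, no matching theory and no analysis of an extremal case.

The same procedure yields a short proof of the Koml\'os--S\'ark\"ozy--Szemer\'edi theorem on spanning trees, which we include.
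\end{abstract}

\section{Introduction}

A tree with $m$ edges can be embedded greedily, one vertex after another, in any graph whose degrees are all at least $m$. Much work has gone into weakening this hypothesis. The best known example is the Erd\H os--S\'os conjecture, which asks only for average degree above $m-1$, and which was proved in 2026 (see~\cite{RiS,Wood} for accounts).

For spanning trees, Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} proved that minimum degree $(\frac12+\eta)n$ forces a large $n$-vertex graph to contain all $n$-vertex trees of maximum degree at most $cn/\log n$, where $c=c(\eta)>0$. Trees with much larger degrees require minimum degree $(1-o(1))n$; see Yan~\cite{Yan}. The picture changes if the host graph is allowed a single vertex of very high degree.

\begin{conjecture}[Havet, Reed, Stein and Wood~\cite{HRSW}]\label{conj}
Every tree with $m$ edges embeds in every graph $G$ with $\delta(G)\ge\lfloor\frac{2m}{3}\rfloor$ and $\Delta(G)\ge m$.
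\end{conjecture}

Two weakenings of the conjecture are proved in~\cite{HRSW}, and an approximate version for dense host graphs and trees of small maximum degree is proved in~\cite{BPS}. In a pair of papers, Reed and Stein settled the spanning case for large~$m$. Here the host graph has a \emph{universal} vertex, that is, one adjacent to all other vertices.

\begin{theorem}[Reed and Stein~\cite{RS1,RS2}]\label{main}
There is an $m_0\in\mathbb N$ with the following property. If $m\ge m_0$, and $G$ is an $(m+1)$-vertex graph with a universal vertex and with $\delta(G)\ge\lfloor\frac{2m}{3}\rfloor$, then every tree $T$ with $m$ edges embeds in $G$.
\end{theorem}

Theirs is the only proof we know of. Its first half~\cite{RS1} embeds almost spanning trees, using the regularity lemma, several matching structures in the reduced graph, and a Hall-type argument for the leaves. Its second half~\cite{RS2} adds two absorption arguments and a separate embedding for host graphs that are close to an extremal configuration.

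The purpose of this paper is to give a short proof of Theorem~\ref{main}. The only outside results we use are the concentration inequalities of Hoeffding and McDiarmid. The new ingredient is a greedy procedure that works through a random partition of $G$ block by block, and covers what is left in old blocks as fast as it opens new ones. It works right at density $\frac23$, whatever the structure of $G$, and needs only about $n^{20/21}$ spare vertices. This is far below $n/\log n$. So whenever $T$ has a vertex whose degree is too large for the Koml\'os--S\'ark\"ozy--Szemer\'edi theorem, we can send such a vertex to the universal vertex, and its branches can take up all the spare vertices.

Several ideas are borrowed. From Reed and Stein we take the use of the universal vertex for the vertex with the most leaves~\cite{RS1}, and the device of reserving a random set slightly smaller than a withheld part of the tree~\cite{RS2}. The switching argument in Section~\ref{sec:kss} follows Kathapurkar and Montgomery~\cite{KM}, who proved a directed version of the result of~\cite{KSS} without regularity; such switchings appear earlier in~\cite{BHKMPP}. Cutting a tree into small subtrees is standard, and covering a leftover set with the help of a fresh random set is familiar from iterative absorption.

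In Section~\ref{sec:main} we state two lemmas and deduce Theorem~\ref{main}. The lemmas are proved in Sections~\ref{sec:greedy} and~\ref{sec:kss}.

\section{Proof of Theorem~\ref{main}}\label{sec:main}

We write $|G|$ for the number of vertices of $G$. To cut a tree into \emph{pieces} is to partition its vertex set into sets that induce subtrees. Our first lemma does most of the work.

\begin{lemma}\label{greedy}
For every integer $k\ge1$ there is an $\eps_k>0$ such that the following holds whenever $n^{-1/21}\le\eps\le\eps_k$ and $s\ge\eps n$. Let $G$ be a graph with
$$|G|\le n\quad\text{and}\quad\delta(G)\ge\frac{k+1}{2k+1}|G|-n^{2/3}.$$
Let $T$ be a tree with root $r$ and with $|T|\le|G|-s$, cut into pieces so that
\begin{enumerate}[(a)]
\item every piece not containing $r$ has at least $2k$ vertices; and
\item every piece has at most $\eps^7n$ vertices, except that if $k=1$, a piece not containing $r$ may also be any star with at most $s+2$ vertices.
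\end{enumerate}
Then for every $w\in V(G)$ there is an embedding of $T$ in $G$ mapping $r$ to $w$.
\end{lemma}

For $k=1$ and fixed $\eps$, this corresponds to the main lemma of~\cite{RS1}. We will also need to let $\eps$ tend to zero with $n$.

The second lemma is the theorem of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}. We derive it from Lemma~\ref{greedy} in Section~\ref{sec:kss}.

\begin{lemma}\label{kss}
For every $\eta>0$ there is a $c>0$ such that for all large $n$, every $n$-vertex tree $T$ with $\Delta(T)\le cn/\log n$ embeds in every $n$-vertex graph $G$ with $\delta(G)\ge(\frac12+\eta)n$.
\end{lemma}

We use Hoeffding's inequality~\cite{Hoe} in the following form. If $A\subseteq V$, $|V|\le n$, and $X$ is a uniformly random subset of $V$ of a given size, then
\begin{equation}\label{hoeffding}
\mathbb P\Big[\,\big||X\cap A|-\mathbb E|X\cap A|\big|\ge\tfrac13n^{2/3}\Big]\ \le\ 2e^{-\frac29n^{1/3}}\ =\ o(n^{-2}).
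\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n:=m+1$ be large, let $w$ be a universal vertex of~$G$, and let $c$ be given by Lemma~\ref{kss} for $\eta=\frac1{10}$. By that lemma we may assume that
$$\Delta:=\Delta(T)>\frac{cn}{\log n}.$$
Let $\ell$ be the largest number of leaves adjacent to one vertex of $T$, and set
$$\eps:=n^{-1/21}\quad\text{and}\quad s:=\max\{\ell,\lceil\eps n\rceil\}.$$
We choose a root $r$ of $T$, and a union $F$ of components of $T-r$, as follows.
\begin{enumerate}[(A)]
\item If $\ell=s$, let $r$ be adjacent to $\ell$ leaves, and let $F$ consist of these leaves.
\item If $\ell<s$, let $r$ have degree $\Delta$, and let $F$ consist of the $\lfloor\Delta/2\rfloor$ smallest components of $T-r$. Each of these has at most $2n/\Delta=O(\log n)$ vertices. Also $\ell<s=o(\Delta)$, and so $s=o(|F|)$.
\end{enumerate}
In both cases $|F|\ge s$, and $F$ contains all leaves adjacent to $r$.

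Next we cut $T-F$ into pieces, the first of which is $\{r\}$. Throughout, the vertices covered so far will form a subtree, and no uncovered leaf of $T-F$ will have a covered parent. While possible, take an uncovered vertex $x$ of $T-F$ whose parent is covered; then $x$ has a child. If some child of $x$ is a leaf, set $y:=x$, and otherwise let $y$ be any child of $x$. The next piece consists of $x$, $y$, and all children of $y$ that are leaves. It is a star with at least $2$ and at most $s+2$ vertices, and both properties of the covered set persist.

Choose a random set $S\subseteq V(G-w)$ of size $|F|-s$. Every vertex of $G$ has at least $\frac23m-2$ neighbours among the $m$ vertices of $G-w$. So by~\eqref{hoeffding}, we can fix $S$ such that every vertex has at least $\frac23|S|-n^{2/3}$ neighbours in $S$, and at least $\frac23|G-S|-n^{2/3}$ neighbours in $G-S$. Since $|T-F|=|G-S|-s$, Lemma~\ref{greedy} with $k=1$ embeds $T-F$ in $G-S$, with $r$ mapped to $w$.

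Let $U\supseteq S$ be the set of the $|F|$ unused vertices of $G$. As $w$ is universal, any embedding of $F$ in $G[U]$ completes the embedding of $T$. In case~(A), $F$ has no edges and we are done. In case~(B),
$$\delta(G[U])\ \ge\ \tfrac23(|F|-s)-n^{2/3}\ \ge\ \tfrac35|U|.$$
Joining the components of $F$ in a row gives a tree of maximum degree $O(\log n)$ on $|U|=\Omega(n/\log n)$ vertices. By Lemma~\ref{kss}, this tree embeds in $G[U]$.
\end{proof}

\section{The proof of Lemma~\ref{greedy}}\label{sec:greedy}

\subsection{Idea of the proof}

Suppose $k=1$, and split $G$ into random blocks, so that each vertex is adjacent to about two thirds of each block, or more. While less than a third of a block is used, any two vertices have a common unused neighbour in it. While less than two thirds are used, any one vertex has an unused neighbour in it. We have no control over the last third, and add it to a \emph{backlog}.

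We always work with one block $Z$ at the first stage, one block $Y$ at the second stage, and the backlog $B$. There are many edges between $B$ and $Y$, whatever $B$ is. So we can embed a small piece, apart from its top vertex, between $B$ and $Y$, with the larger colour class in $B$. The top vertex goes to $Z$, where it can link the piece to what is already embedded. This takes at least as many vertices from $B$ as from either of $Y$ and $Z$. We can also embed a piece entirely in $Y$, or entirely in $Z$. By mixing these three moves we use $B$, $Y$ and $Z$ at the same speed, so the backlog stays essentially the same size. For general $k$, the speeds are in the ratio $k:k:1$.

\subsection{Proving Lemma~\ref{greedy}}

\paragraph{The constants and the blocks.}
Constants implicit in $O(\cdot)$ depend only on~$k$. We take $\eps_k$ sufficiently small, which also makes $n\ge\eps^{-21}$ large. Set
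$$t:=\eps^7n,\qquad q:=\lceil\eps^2n\rceil,\qquad b:=(2k+1)q,\qquad\gamma:=\frac{\eps^2}{4k+2}.$$
Then $n^{2/3}\le t\le\eps^5q$, $\gamma b=\eps^2q/2$, and $\gamma^2b/2\ge t$.

Partition $V(G-w)$ at random into \emph{blocks} $R,X_1,\dots,X_M$ of size $b$ and a remainder of size less than $b$. Thus $|G|\le(M+2)b$. Say that a vertex \emph{misses} all vertices it is not adjacent to, including itself. Each vertex misses at most $\frac{k}{2k+1}|G|+t$ vertices of $G$, and so on average at most $kq+t+1$ vertices of a given block. By~\eqref{hoeffding}, we can fix the partition so that
\begin{equation}\label{miss}
\text{every vertex of $G$ misses at most $kq+3t$ vertices of each block.}
\end{equation}

\paragraph{The procedure.}
Map $r$ to $w$, and embed the rest of its piece greedily in $R$, using~\eqref{miss}. Call any other piece \emph{small} if it has at most $t$ vertices, and a \emph{large star} otherwise. The \emph{top} of a piece is its vertex closest to $r$. We embed the pieces one after another, always choosing one whose top has an embedded parent.

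A small piece is embedded in a single \emph{step}. For a large star, we first put its top and its centre (which may coincide) into $R$, as described at the end of the proof. Its remaining vertices are children of the centre, and we embed them in one step each. So every step embeds a subtree $P$ with at most $t$ vertices. The steps will avoid $R$, and hence at most $t+2n/t\le3t$ vertices of $R$ are ever used.

Before each step, let $j$ be the number of vertices embedded in earlier steps, and set
$$i:=\Big\lceil\frac{j+0.9s}{(1-\eps^2)b}\Big\rceil.$$
Let $B$, $Y$ and $Z$ be the sets of unused vertices in $X_1\cup\dots\cup X_i$, in $X_{i+1}$ and in $X_{i+2}$, respectively. These blocks exist, because $j\le|G|-s$ implies
$$(i+4)b\ \le\ |G|-0.1s+O(\eps^2n)\ \le\ |G|\ \le\ (M+2)b.$$
Moreover,
\begin{equation}\label{backlog}
|B|\ \ge\ ib-j\ \ge\ 0.9s\ \ge\ b.
\end{equation}
Write $j=j_B+j_Y+j_Z$, where $j_B$ counts the vertices that earlier steps embedded in what was then the set $B$, and similarly for $j_Y$ and $j_Z$. The step follows the first of these rules that applies.
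\begin{enumerate}[(I)]
\item If $j_Y<j_B$, embed $P$ in $Y$.
\item If $kj_Z<j_B$, embed $P$ in $Z$.
\item Otherwise, embed $P$ in $B\cup Y\cup Z$ so that $B$ receives at least as many vertices as $Y$, and at least $k$ times as many as $Z$.
\end{enumerate}
We assume that all earlier steps followed the rules, and show that the current step can do so as well. This will prove the lemma.

\paragraph{There is room in $Y$ and $Z$.}
Each of the differences $j_Y-j_B$ and $kj_Z-j_B$ starts at zero and changes by at most $kt$ per step. It increases only when it is negative, and decreases only when it is non-negative. So both differences stay in $[-kt,kt]$, and at all times so far,
\begin{equation}\label{speed}
j_B=\frac{kj}{2k+1}+O(t),\quad j_Y=\frac{kj}{2k+1}+O(t),\quad j_Z=\frac{j}{2k+1}+O(t).
\end{equation}
The steps with a given value of $i$ are consecutive, and together they embed at most $(1-\eps^2)b+t$ vertices. A block is untouched until it becomes $X_{i+2}$. By~\eqref{speed}, it receives at most $(1-\eps^2)q+O(t)$ vertices while it is $X_{i+2}$, and at most $kq+O(t)$ more while it is $X_{i+1}$. Hence
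$$|Y|\ge kq+\eps^2q-O(t)\quad\text{and}\quad|Z|\ge2kq+\eps^2q-O(t).$$
Together with~\eqref{miss}, this shows that all $u,v\in V(G)$, equal or not, satisfy
\begin{equation}\label{room}
|N(u)\cap Y|\ge\gamma b\quad\text{and}\quad|N(u)\cap N(v)\cap Z|\ge\gamma b.
\end{equation}
Since $\gamma b\ge t\ge|P|$, a step under rule~(I) or~(II) can be carried out greedily.

\paragraph{Rule (III) for a small piece.}
Let $x$ be the top of $P$, and let $v$ be the image of its parent. By~\eqref{backlog} and~\eqref{room}, the bipartite graph $G[B,Y]$ has at most $2|B|$ vertices and at least $\gamma b|B|$ edges. So it has a subgraph $H$ of minimum degree at least $\gamma b/2\ge t$.

Split $V(P-x)$ into two classes by the parity of the distance from $x$. Assign a largest class to the side of $H$ in $B$, and the other class to the side in $Y$. As $|P|\ge2k$, the class assigned to $B$ has at least $k$ vertices.

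Let $W$ be the side of $H$ to which the odd class is assigned, so $|W|\ge\gamma b/2$. By~\eqref{room}, each vertex of $W$ has at least $\gamma b$ neighbours in $N(v)\cap Z$, a set of size at most $b$. Therefore some $z\in N(v)\cap Z$ has at least $\gamma|W|\ge\gamma^2b/2\ge t$ neighbours in $W$. Map $x$ to $z$, map its children in $P$ into $N(z)\cap W$, and embed the rest of $P$ greedily in $H$. Only one vertex goes to $Z$, so this obeys rule~(III).

\paragraph{Rule (III) for a large star.}
Now $k=1$ and $b=3q$. We first say how the top and the centre $y$ of the star are embedded. By~\eqref{miss}, every vertex always has at least $2q-6t$ unused neighbours in $R$. So if the top is not $y$, we can embed it greedily in $R$. Now the parent of $y$ is embedded; let $A$ be the set of unused neighbours of its image in $R$. Let $B_0$ be the set $B$ for the first step of this star. Each vertex of $B_0$ misses at most $q+3t\le\frac59|A|$ vertices of $A$. Hence, by~\eqref{backlog}, some vertex of $A$ has at least $\frac49|B_0|\ge0.4s$ neighbours in $B_0$. We map $y$ to this vertex. (A similar double count appears in~\cite[Lemma~4.1]{RS1}.)

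The star takes at most $s+1$ consecutive steps, each embedding one child of~$y$. By~\eqref{speed}, the number of these that have so far used rule~(III) is at most $s/3+O(t)<0.4s$. As $i$ never decreases, a vertex of $B_0$ stays in $B$ until it is used, and only rule~(III) can use it. So the image of $y$ still has a neighbour in~$B$, and mapping the next child there obeys rule~(III). This proves Lemma~\ref{greedy}.\qed

\section{The proof of Lemma~\ref{kss}}\label{sec:kss}

As in~\cite{KM}, we embed a small subtree at random, extend the embedding to almost all of $T$, and insert the last vertices by switching. We need McDiarmid's inequality~\cite{McD}: if $Q$ is a function of independent random variables $\xi_x$, and changing $\xi_x$ alone changes $Q$ by at most $d_x$, then for all $a>0$,
\begin{equation}\label{mcd}
\mathbb P[Q\le\mathbb EQ-a]\ \le\ \exp\Big(-\frac{2a^2}{\sum_xd_x^2}\Big).
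\end{equation}

We may assume $\eta<\frac12$. Fix $k$ with $\frac{k+1}{2k+1}\le\frac12+\frac\eta2$, let $n$ be large, and set
$$c:=\frac{\eta^7}{450},\qquad\eps:=\min\Big\{\eps_k,\frac{\eta^4}{100}\Big\},\qquad s:=\lceil\eps n\rceil,\qquad\Delta:=\Delta(T).$$

\paragraph{Embedding a small subtree.}
Root $T$ anywhere, and let $r$ be a lowest vertex with at least $\eta n/5$ proper descendants. Each branch below $r$ has at most $\eta n/5+1$ vertices. So $r$ and some of these branches form a subtree $T_0$ with $\eta n/5\le|T_0|\le\eta n/2$, in which only $r$ has neighbours outside $T_0$. From now on, $r$ is the root of $T$.

More than half of the vertices of any tree have degree at most $2$. As $T_0$ is bipartite, there is therefore an independent set $I\subseteq V(T_0-r)$ with $|I|\ge\eta n/25$ whose vertices have degree at most $2$ in $T$.

\begin{claim}\label{switch}
There is an embedding $\varphi$ of $T_0$ in $G$ such that for all $u,v\in V(G)$, at least $s$ vertices $y\in I$ satisfy
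\begin{equation}\label{good}
\varphi(y)\in N(v)\quad\text{and}\quad\varphi(N_T(y))\subseteq N(u).
\end{equation}
\end{claim}

\begin{proof}
Map $r$ to a uniformly random vertex of $G$. Going down $T_0$, map each further vertex to a uniformly random unused neighbour of its parent's image.

Fix $u$ and $v$. The \emph{target} of $x\in V(T_0)$ is $N(v)$ if $x\in I$, and $N(u)$ otherwise. Any two vertices of $G$ have at least $2\eta n$ common neighbours, of which at least $\eta n$ are unused. So, given any history, $x$ lands in its target with some probability $p\ge\eta$. If it does, set $\xi_x:=1$ with probability $\eta/p$; in all other cases set $\xi_x:=0$. Then $\xi_x=1$ with probability exactly $\eta$ given any history, so the $\xi_x$ are independent.

Let $Q$ count the $y\in I$ such that $\xi_x=1$ for all $x$ in the closed neighbourhood $N_T[y]$. Since $I$ is independent, each such $y$ satisfies~\eqref{good}. We have $\mathbb EQ\ge\eta^3|I|\ge2s$. Changing $\xi_x$ changes $Q$ by at most $d_x:=|N_T[x]\cap I|\le\Delta$, and $\sum_xd_x\le3|I|$. So~\eqref{mcd} with $a=\eta^3|I|/2$ gives
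$$\mathbb P[Q<s]\ \le\ \exp\Big(-\frac{\eta^6|I|}{6\Delta}\Big)\ \le\ \exp\Big(-\frac{\eta^7\log n}{150c}\Big)\ =\ n^{-3}.$$
A union bound over the $n^2$ pairs $(u,v)$ proves the claim.
\end{proof}

\paragraph{Embedding all but $s$ vertices.}
Fix $\varphi$ as in Claim~\ref{switch}, and a tree $T'$ with $T_0\subseteq T'\subseteq T$ and $|T'|=n-s$. Set
$$T_1:=T'-V(T_0-r)\quad\text{and}\quad G_1:=G-\varphi(V(T_0-r)).$$
Then $T_1$ is a tree with $|T_1|=|G_1|-s$, and $\delta(G_1)\ge(\frac12+\frac\eta2)n\ge\frac{k+1}{2k+1}|G_1|$.

We cut $T_1$ as follows. As long as some vertex other than $r$ forms, with its remaining descendants, a subtree of at least $2k$ vertices, take a lowest such vertex and cut off this subtree as a piece. What remains at the end is the piece containing $r$. Every piece has at most $1+(2k-1)\Delta\le\eps^7n$ vertices. So Lemma~\ref{greedy} embeds $T_1$ in $G_1$ with $r$ mapped to $\varphi(r)$. This extends $\varphi$ to $T'$.

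\paragraph{Embedding the last $s$ vertices.}
We add the vertices of $T-T'$ one at a time, parents before children, and each time we move one vertex of $I$. Let $x$ be the next vertex. Its parent is not in $I$, as $x\notin V(T_0)$. Let $v$ be the image of this parent, and let $u$ be any unused vertex of $G$. Fewer than $s$ vertices have been moved so far, so some $y\in I$ satisfying~\eqref{good} has not been moved. Neither have its neighbours, because $I$ is independent. Hence we can move $y$ to $u$, and map $x$ to the vacated vertex $\varphi(y)$. After $s$ rounds all of $T$ is embedded, which proves Lemma~\ref{kss}.\qed

\end{document}
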